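# Essential loops of contact structures on torus bundles, via Brouwer's fixed point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiges and Gonzalo found loops of infinite order in the spaces of contact structures on the 3-torus and on other torus bundles. We give a short, self-contained proof of their theorem. Apart from calculus, it uses only Gray stability and Brouwer's fixed point theorem.

## 1. Introduction

Let $\Xi(M)$ be the space of smooth coorientable contact structures on a closed manifold $M$, with the $C^k$ topology for some $1\le k\le\infty$. Put $T^2=(\mathbb R/2\pi\mathbb Z)^2$ and $W=T^2\times\mathbb R$, with coordinates $(x,y,\theta)$. For $A\in \mathrm{SL}_2(\mathbb Z)$, let $M_A$ be the quotient of $W$ by $(v,\theta)\mapsto(Av,\theta+2\pi)$, so that $M_I=T^3$. A smooth function $f\colon\mathbb R\to\mathbb R$ with $f'>0$ defines a cooriented contact structure on $W$,
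$$\eta_f=\ker\big(\cos f(\theta)\,dx-\sin f(\theta)\,dy\big).$$
We say that $\eta_f$ *descends* to $M_A$ if it is invariant under the deck transformations, together with its coorientation.

**Theorem.** *Let $f_s$, $s\in[0,1]$, be a smooth path of increasing diffeomorphisms of $\mathbb R$ with $f_1=f_0-2\pi$. Suppose that each $\eta_{f_s}$ descends to a contact structure $\xi_s$ on $M_A$. Then the loop $(\xi_s)$ has infinite order in $\pi_1(\Xi(M_A),\xi_0)$.*

Taking $A=I$ and $f_s(\theta)=n\theta-2\pi s$ gives the main result of Geiges and Gonzalo [GG, Proposition 1].

**Corollary A.** *For every $n\ge1$, the loop*
$$\zeta^n_s=\ker\big(\cos(n\theta-2\pi s)\,dx-\sin(n\theta-2\pi s)\,dy\big),\qquad s\in[0,1],$$
*generates an infinite cyclic subgroup of $\pi_1(\Xi(T^3),\zeta_0^n)$.*

We also obtain their extension to torus bundles [GG, §5], for all monodromies at once.

**Corollary B.** *Let $A\in\mathrm{SL}_2(\mathbb Z)$. Suppose that $\eta_f$ descends to a contact structure $\zeta$ on $M_A$ and that $f(\mathbb R)=\mathbb R$. Then $\pi_1(\Xi(M_A),\zeta)$ contains an element of infinite order.*

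The condition $f(\mathbb R)=\mathbb R$ holds for all of Giroux's structures $\zeta^n$ on $M_A$, except for the least twisted one on certain bundles with $\operatorname{tr}A\ge2$ and $A\neq I$. The indexing convention quoted in [GG] admits that structure, but the proof there does not treat it, and neither do we. See §4.

### Previous proofs

The proofs known to me all rest on a substantial rigidity theory.

* Geiges and Gonzalo [GG] use the theorem of Giroux [Gi] and Kanda [K] that the structures $\zeta_0^n$ on $T^3$ are pairwise non-diffeomorphic. Their second proof uses the Floer homology of Eliashberg, Hofer and Salamon [EHS]. For torus bundles they use Thurston geometries, and write out the case $\operatorname{tr}A\ge3$.
* Bourgeois [B] uses the action of the loop on contact homology.
* Geiges and Klukas [GK] and Giroux and Massot [GM] prove the stronger statement $\pi_1(\Xi(T^3),\zeta_0^n)\cong\mathbb Z$, which we do not reprove. For the infinite order of the loop, [GK] quotes [GG], and [GM] quotes Ghiggini's work on Legendrian curves in $T^3$ or, alternatively, [EHS].

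### What is new

The new contribution is the proof. It uses no tightness, Bennequin inequality, convex surfaces, holomorphic curves or existence theorems for generating functions. All the rigidity needed is proved in §2. The construction of the loops for general $A$ by a single convex combination (§4) also removes the case distinction in [GG].

The idea is as follows. A null-homotopy of the loop would make a shift in $\theta$ the time-one map of a Hamiltonian flow on the symplectization of $W$. The universal cover of this symplectization is the standard $T^*\mathbb R^2$, with $\theta$ as one of the position coordinates. The tori $T^2$ unroll into the momentum planes, so the Hamiltonian is bounded along those planes. But a bounded Hamiltonian cannot shift all positions by a nonzero vector.

Several ingredients are borrowed.

* Step 1 in §3 is the standard Gray argument, also used in [GG].
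* Lemma 2 is a non-sharp relative version of Hofer's energy–capacity inequality [H], of which Viterbo [V] gave a finite-dimensional proof. I claim no novelty for its statement.
* The discrete action is a variant of Chaperon's broken geodesics [C], and Lemma 1 is a quantitative form of Rabinowitz's saddle point argument [R].
* Applying energy estimates on a universal cover is a device from Hofer geometry; see Lalonde and Polterovich [LP]. For energy estimates in symplectizations, see Müller and Spaeth [MS].

## 2. Two lemmas

**Lemma 1.** *Let $Q$ be a quadratic form, possibly degenerate, on a finite-dimensional Euclidean space $E$. Let $F\colon E\to\mathbb R$ be smooth with $|F-Q|\le C$, where $C>0$. Then there is a point $v$ with $\|v\|\le4C$ and $\|\nabla F(v)\|\le1$.*

*Proof.* Split $E=E^-\oplus E^+$ orthogonally, with $Q\le0$ on $E^-$ and $Q\ge0$ on $E^+$. Let $P$ be the orthogonal projection onto $E^-$. The vector field
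$$-\nabla F/\max(1,\|\nabla F\|)$$
is locally Lipschitz and has length at most $1$. So it has a global flow $\sigma_t$, and $\|\sigma_t(v)-v\|\le t$ for $t\geq 0$.

The map $v\mapsto P(v-\sigma_{2C}(v))$ therefore sends the closed ball of radius $2C$ in $E^-$ to itself. By Brouwer's theorem it has a fixed point $v_0$. Then $P\sigma_{2C}(v_0)=0$, that is, $\sigma_{2C}(v_0)\in E^+$. Hence
$$F(v_0)\le C\qquad\text{and}\qquad F(\sigma_{2C}(v_0))\ge-C.$$

Along this flow line, $F$ drops by at most $2C$ in time $2C$. So at some point $v=\sigma_t(v_0)$ with $0\le t\le2C$, its rate of decrease is at most $1$. That rate equals $\min(\|\nabla F(v)\|,\|\nabla F(v)\|^2)$, so $\|\nabla F(v)\|\le1$. Finally, $\|v\|\le\|v_0\|+t\le4C$. ∎

**Lemma 2.** *Let $H_t(q,p)$ be a smooth, compactly supported function on $[0,1]\times\mathbb R^d\times\mathbb R^d$ with $|H|\le C$, where $C>0$. Then Hamilton's equations $\dot q=\partial_pH_t$, $\dot p=-\partial_qH_t$ have a solution with*
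$$|q(0)|\le1,\qquad |p(0)|\le4C,\qquad q(1)=0.$$

*Proof.* Let $X_t=(\partial_pH_t,-\partial_qH_t)$, let $\Phi_t$ be its flow, and put $K=\{|q|\le1,\ |p|\le4C\}$.

Fix an integer $N\ge1$. Let $E$ be the vector space of sequences $v=(z_0,\dots,z_N)$ of points $z_k=(q_k,p_k)\in\mathbb R^{2d}$ with $q_N=0$. The discrete action
$$F(v)=\sum_{k=0}^{N-1}q_k\cdot(p_{k+1}-p_k)+\frac1N\sum_{k=0}^{N-1}H_{k/N}(q_k,p_{k+1})$$
differs from a quadratic form by at most $C$. Its partial derivatives are $\partial F/\partial p_0=-q_0$ and, for $0\le k<N$,
$$
\begin{aligned}
\partial F/\partial q_k&=p_{k+1}-p_k+\tfrac1N\,\partial_qH_{k/N}(q_k,p_{k+1}),\\
\partial F/\partial p_{k+1}&=q_k-q_{k+1}+\tfrac1N\,\partial_pH_{k/N}(q_k,p_{k+1}).
\end{aligned}\tag{1}
$$

Apply Lemma 1 with the Euclidean norm
$$\|v\|^2=|p_0|^2+N^{-4}\sum_{k=0}^{N-1}\big(|q_k|^2+|p_{k+1}|^2\big).$$
We obtain a sequence $v$ with $\|v\|\le4C$ and $|dF_v(w)|\le\|w\|$ for all $w\in E$. The first inequality gives $|p_0|\le4C$. The second gives $|q_0|=|\partial F/\partial p_0|\le1$, so $z_0\in K$. It also shows that each expression in (1) has length at most $N^{-2}$.

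What remains is the usual error estimate for Euler's method. All constants below depend only on $H$. Since $X$ is bounded, (1) gives $p_{k+1}-p_k=O(N^{-1})$. Since $X$ is Lipschitz, we may then replace the argument $(q_k,p_{k+1})$ in (1) by $z_k$, and obtain
$$z_{k+1}=z_k+\tfrac1NX_{k/N}(z_k)+O(N^{-2}).$$
By Taylor's formula, the points $\Phi_{k/N}(z_0)$ satisfy a recursion of the same form. So the errors $\delta_k=|\Phi_{k/N}(z_0)-z_k|$ satisfy
$$\delta_0=0,\qquad \delta_{k+1}\le(1+L/N)\,\delta_k+B/N^2$$
for some constants $L$ and $B$. Hence $\delta_N\le Be^L/N$.

Since $q_N=0$, the compact set $\Phi_1(K)$ comes within $Be^L/N$ of the subspace $\{q=0\}$. This holds for every $N$, so the two sets meet. ∎

## 3. Proof of the Theorem

Suppose that the $m$-th power of the loop is contractible, for some $m\ge1$. Concatenate the paths $f_s-2\pi j$ for $j=0,\dots,m-1$, and reparametrize so that the result is smooth and is constant near its ends. From now on, $f_s$ and $\xi_s$, $s\in[0,1]$, denote this longer path and its loop. Thus $(\xi_s)$ is contractible and
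$$f_1=f_0-2\pi m.$$
Put $\alpha=\cos\theta\,dx-\sin\theta\,dy$.

### Step 1. A contact isotopy from the identity to a shift

Choose a null-homotopy $\xi_{s,t}$, $(s,t)\in[0,1]^2$, with
$$\xi_{s,1}=\xi_s,\qquad \xi_{s,0}=\xi_{0,t}=\xi_{1,t}=\xi_0.$$
Write $\xi_{s,t}=\ker\beta_{s,t}$, where the forms $\beta_{s,t}$ have unit length for some metric and depend continuously on $(s,t)$. We may assume this family is smooth. Indeed, after reparametrization it is smooth near the boundary of the square. Elsewhere we can mollify it in $(s,t)$, because the contact condition is $C^1$-open.

Gray stability [Ge, Theorem 2.2.2 and its proof] says the following. Let $Y_{s,t}$ be the unique vector field tangent to $\xi_{s,t}$ such that $\iota_{Y_{s,t}}d\beta_{s,t}=-\partial_t\beta_{s,t}$ on $\xi_{s,t}$. Then, for fixed $s$, its flow in $t$ carries $\xi_{s,0}$ to $\xi_{s,t}$.

Lift these flows to $W$, starting at the identity, and let $\psi_s$ be their time-one maps. Then $\psi_s$ depends smoothly on $s$ and carries $\eta_{f_0}$ to $\eta_{f_s}$. Since $Y_{0,t}=Y_{1,t}=0$, we have $\psi_0=\psi_1=\mathrm{id}_W$.

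The diffeomorphism $\bar f_s(x,y,\theta)=(x,y,f_s(\theta))$ carries $\eta_{f_s}$ to $\ker\alpha$. Hence $\phi_s=\bar f_s\circ\psi_s\circ\bar f_0^{-1}$ preserves $\ker\alpha$, and
$$\phi_0=\mathrm{id},\qquad \phi_1(x,y,\theta)=(x,y,\theta-2\pi m).$$

### Step 2. A bound on its Hamiltonian

Write $\phi_s^*\alpha=e^{g_s}\alpha$, and note that $g_0=g_1=0$. On $W\times\mathbb R$, with last coordinate $r$, the isotopy
$$\Phi_s(w,r)=(\phi_s(w),\,r-g_s(w))$$
preserves $\lambda=e^r\alpha$. Let $X_s$ be the vector field generating $\Phi_s$, and put $H_s=\lambda(X_s)$. Since $\mathcal L_{X_s}\lambda=0$, Cartan's formula gives
$$\iota_{X_s}d\lambda=-dH_s.\tag{2}$$
Put $q=(q_1,q_2)=(r,\theta)$. Then
$$q\circ\Phi_1=q-(0,2\pi m).\tag{3}$$

Because $T^2$ is compact, so is each set $\{|q|\le\rho\}\subset W\times\mathbb R$. We can therefore choose first $\rho$ and then $C>0$ so that, for all $s\in[0,1]$,
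$$\Phi_s(\{|q|\le1\})\subset\{|q|<\rho\},\qquad |H_s|\le C\ \text{ on }\{|q|\le\rho\}.\tag{4}$$

### Step 3. Unrolling the torus

Lift $\lambda$, $H_s$ and the isotopy $\Phi_s$ to the universal cover $\mathbb R^4$ of $W\times\mathbb R$. Statements (2), (3) and (4) remain true there. Define
$$p_1=-e^r(x\cos\theta-y\sin\theta),\qquad p_2=e^r(x\sin\theta+y\cos\theta).$$
For fixed $q$, the map $(x,y)\mapsto p=(p_1,p_2)$ is a linear isomorphism, so $(q,p)$ are global coordinates on $\mathbb R^4$. Differentiating $p_1$ gives $dp_1=p_1\,dr+p_2\,d\theta-\lambda$. Therefore
$$d\lambda=dp_1\wedge dq_1+dp_2\wedge dq_2,$$
and (2) is exactly Hamilton's system $\dot q=\partial_pH_s$, $\dot p=-\partial_qH_s$.

Let $K=\{|q|\le1,\ |p|\le4C\}$. By (4), the compact set $K'=\bigcup_{s\in[0,1]}\Phi_s(K)$ lies in $\{|q|<\rho\}$. Choose a smooth function $\chi\colon\mathbb R^4\to[0,1]$ that equals $1$ near $K'$ and has compact support in $\{|q|<\rho\}$. Then $\chi H_s$ is compactly supported, $|\chi H_s|\le C$, and its trajectories starting in $K$ are those of $H_s$.

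By Lemma 2, one of these trajectories ends on $\{q=0\}$. By (3), each of them ends at a point with $|q|\ge2\pi m-1>0$. This contradiction proves the Theorem, and with it Corollary A. ∎

## 4. Torus bundles

Let $u(\vartheta)$ be the row vector $(\cos\vartheta,-\sin\vartheta)$. The structure $\eta_f$ descends to $M_A$ exactly when $u(f(\theta+2\pi))A$ is a positive multiple of $u(f(\theta))$ for all $\theta$. Equivalently,
$$f(\theta+2\pi)=a(f(\theta)),\tag{5}$$
where $a\colon\mathbb R\to\mathbb R$ is some lift, via $u$, of the circle diffeomorphism $w\mapsto wA^{-1}/|wA^{-1}|$. This diffeomorphism preserves orientation, so $a(\vartheta+2\pi)=a(\vartheta)+2\pi$.

*Proof of Corollary B.* In terms of $h=f^{-1}$, condition (5) reads
$$h\circ a=h+2\pi.$$
This condition is affine in $h$, and the function $\vartheta\mapsto h(\vartheta+2\pi)$ also satisfies it. Hence so do the increasing diffeomorphisms
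$$h_s(\vartheta)=(1-s)\,h(\vartheta)+s\,h(\vartheta+2\pi),\qquad s\in[0,1].$$
Their inverses $f_s=h_s^{-1}$ satisfy (5), with $f_0=f$ and $f_1=f-2\pi$. The Theorem now applies. ∎

**The hypothesis $f(\mathbb R)=\mathbb R$.** Giroux's structure $\zeta^n$ on $M_A$ is given by a solution of (5) with $f'>0$ and
$$2(n-1)\pi<\sup_\theta\big(f(\theta+2\pi)-f(\theta)\big)\le2n\pi.\tag{6}$$
Suppose that $f$ has a finite limit $c$ at one end of $\mathbb R$. By (5), $a$ fixes $c$, and hence every point of $c+2\pi\mathbb Z$. The range of $f$ avoids these points, because $a(f(\theta))>f(\theta)$. So $f$ takes values in an interval of length $2\pi$, and $n=1$. Moreover, $a$ has a fixed point but is not the identity, so $A$ has a positive eigenvalue and $A\ne I$.

Thus Corollary B covers every $A$ when $n\ge2$. It also covers $n=1$ unless $f$ is bounded, which requires $\operatorname{tr}A\ge2$ and $A\ne I$.

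We make no claim when $f$ is bounded. That case is allowed by (6), but it lies outside the arguments of [GG] and [B] as well. For $\operatorname{tr}A\ge3$, the structure called $\zeta^n_0$ in [GG] makes $n\ge1$ full turns per period, so its function $f$ is onto and Corollary B applies to it. The path $f(\theta-2\pi s)$ used in [B] does not give a closed loop when $f$ is bounded.
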